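# Obstructions to approximating tropical curves in planes via Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brugallé and Shaw bounded from above the genus of a complex curve approximating a given fan tropical curve in a plane, and obtained an obstruction when their bound is negative. We prove a lower bound on the genus, linear in the degree, for curves whose self-intersection is small compared with the square of the degree. In large degree this strengthens their obstruction, for every plane and with error terms depending only on the ambient dimension. The constant in the lower bound is optimal. The main tool is the Bogomolov inequality for parabolic Higgs bundles.

## 1. Introduction/Main results

### 1.1. Background

A non-degenerate **plane** $\mathcal P\subset(\mathbb C^*)^N$ is the complement of $N+1$ lines in $\mathbb CP^2$. It is **uniform** if no three of the lines are concurrent. A fan tropical curve $C\subset\operatorname{Trop}(\mathcal P)$ is **finely approximable** if $C=\operatorname{Trop}(\mathcal C)$ for a reduced irreducible curve $\mathcal C\subset\mathcal P$.

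We follow [BS] for the degree of $C$, its self-intersection $C^2$ and the weights $w_e$ of its edges. We write $g$ for the geometric genus of $\mathcal C$, and $k$ for the number of punctures of its normalisation. Thus $k\le\sum w_e$.

**Theorem 1.1** (Brugallé–Shaw [BS, Theorem 1.3]). *If a fan tropical curve $C$ of degree $d$ is finely approximated in a uniform plane by a curve of genus $g$, then*
$$C^2+(N-2)d-\sum_e w_e+2\ \ge\ 2g .$$

As an obstruction, this inequality is used together with $g\ge0$. Any better lower bound on the genus would rule out more tropical curves.

**Question 1.2.** How large must the genus of a fine approximation of $C$ be?

### 1.2. Overview of the paper

Here is our answer for uniform planes. The statement for arbitrary planes is Theorem 6.1.

**Theorem 1.3.** *For every $N\ge3$ and $\varepsilon>0$ there are $\eta>0$ and $d_0$ with the following property. Let $\mathcal P\subset(\mathbb C^*)^N$ be a uniform plane, and let $C$ be a fan tropical curve of degree $d\ge d_0$, finely approximated by a curve of genus $g$. Put*
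$$\sigma=\max\Big\{0,\ 1-\frac{\sum_e w_e}{(N-2)d}\Big\}.$$
*Then*
$$C^2+(N-2)d-\sum_e w_e+2\ \ge\ \tfrac23\,\sigma^{3/2}(N-2)d-\varepsilon d .$$
*If $C^2\le\eta d^2$, then $2g$ lies between the two sides, even when $\sum w_e$ is replaced by $k$ in the definition of $\sigma$.*

For $\sigma>0$, and up to lower order terms, Theorem 1.1 gives $C^2\ge-\sigma(N-2)d$. Theorem 1.3 replaces the coefficient $\sigma$ by $\sigma-\frac23\sigma^{3/2}$. No genericity of $\mathcal P$ is assumed, and the resulting obstruction depends only on tropical data.

We deduce this from an inequality for curves on arbitrary open surfaces, Theorem 5.1. Section 3 establishes a restriction theorem for Higgs bundles. Section 4 treats curves tangent to a web and curves numerically close to a ruling. Section 5 treats all other curves, using a modified symmetric power of $\Omega^1(\log D)\oplus\mathcal O$.

In Section 6 we return to tropical curves and show that the constant $\frac23$ in Theorem 6.1 is optimal. Two limitations remain. The numbers $\eta$ and $d_0$ are not effective, and we do not know whether the exponent $\frac32$ can be lowered to $1$ (Question 6.5).

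### 1.3. Related works

Other tropical obstructions appear in [BK], [GSW] and [BS, Theorem 5.3]. The last one uses the Hessian, and Example 6.2 shows that it does not imply Theorem 1.3. For very general planes, Chen [Che] proved $2g-2+k\ge(N-3)d$ by deforming the lines.

The closest earlier results are the orbifold inequalities of Langer [Lan] and Miyaoka [Miy], and Sabatino's version for open surfaces [Sab]. When $C^2\le o(d^2)$ they give $2g+k\ge\frac23(N-2)d-o(d)$, and hence $C^2\ge-\frac13(N-2)d-o(d)$. Our coefficient satisfies
$$\sigma-\tfrac23\sigma^{3/2}<\min\{\sigma,\tfrac13\}\qquad\text{for }0<\sigma<1 .$$

For bounded genus, Theorem 1.3 gives $k\ge(N-2-o(1))d$ when $C^2\le o(d^2)$, in agreement with Vojta's truncated conjecture. Proofs of versions of that conjecture for points of bounded degree were announced in December 2026, as reported in [V26]. We do not use them. Our main concern is the range where $g$ is comparable to $d$, with no bound on the gonality. There Vojta's inequality fails; see [ACG] and Example 6.4.

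Several ideas are borrowed. Giving the curve a small boundary coefficient follows [Lan, Miy], and the Higgs bundle $\Omega^1\oplus\mathcal O$ is Simpson's [Sim]. The modification in Section 5 uses the low cost of vanishing conditions in codimension two, as in the estimates for greatest common divisors of [CZ]. Proposition 4.1 is modelled on McQuillan's treatment of leaves of foliations [McQ]. Proposition 4.3 rests on the theorem of Yamanoi and McQuillan [Yam, Gas].

## 2. Preliminaries

### 2.1. Pairs and their models

A **pair** $(X,D)$ is a smooth projective surface with a reduced simple normal crossing divisor. A **corner** is a singular point of $D$. A **model** $(X',D')$ is obtained by successively blowing up corners, with $D'$ the reduced preimage of $D$. The bundle $\Omega^1_X(\log D)$ pulls back to $\Omega^1_{X'}(\log D')$. We usually omit pullbacks from the notation.

Let $\mathcal C\subset X\setminus D$ be a closed irreducible curve, and write $\mathcal C_{X'}$ for its closure in a model $X'$. Let $f:\hat{\mathcal C}\to X$ be the normalisation of $\mathcal C_X$, and set
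$$g=g(\hat{\mathcal C}),\qquad S=f^{-1}(D),\qquad k=|S|,\qquad \kappa=(K_X+D)\cdot\mathcal C_X .$$

A model is **compatible** with $\mathcal C$ if $\mathcal C_{X'}$ avoids its corners. Compatible models exist, and they all give the same self-intersection, which we denote by $\mathcal C^2$. On such a model, adjunction reads
$$2g-2+D'\cdot\mathcal C_{X'}+\sum_x m_x(m_x-1)=\mathcal C^2+\kappa, \tag{1}$$
where the $m_x$ are the multiplicities of the singular points of $\mathcal C_{X'}$, including infinitely near ones.

Put $X^{(0)}=X$, and let $X^{(s+1)}$ be the blow-up of all corners of $X^{(s)}$.

**Lemma 2.1.** *Put $b=D\cdot\mathcal C_X$. At most $b/(s+2)$ points of $S$ map to corners of $X^{(s)}$, and*
$$(\mathcal C_{X^{(s)}})^2\le\mathcal C^2+\frac{b^2}{s+2}.$$

*Proof.* By induction, the total transform of $D$ has multiplicity at least $s+2$ at every corner of $X^{(s)}$. So the multiplicities of the curve at these corners add up to at most $b/(s+2)$. This proves the first claim.

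Now pass from $X^{(s)}$ to a compatible model. Blowing up a corner where the curve has multiplicity $m$ lowers its self-intersection by $m^2$, and lowers its intersection with the boundary by $m$. Each $m$ is at most $b/(s+2)$, and their sum is at most $b$. ∎

If $Q$ is a torsion-free quotient of a vector bundle on $X$, we write $Q_{X'}$ for its pullback modulo torsion.

**Lemma 2.2.** *There is a model $X'$ such that $Q_{X'}$ is locally free near every corner.*

*Proof.* Near a corner with $D=\{zw=0\}$, represent the Plücker coordinates of $Q$ by regular functions $h_i$. Consider the function $v\mapsto\min\langle v,e\rangle$, where $e$ runs over the exponents in the Taylor series of all the $h_i$. Choose a unimodular subdivision of the quadrant on whose cones this function is linear. Such a subdivision corresponds to a sequence of corner blow-ups. At each new corner one of the $h_i$ divides all the others, so the map to the Grassmannian is regular there. ∎

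### 2.2. Thin sequences

A **bounded sequence of pairs** consists of the fibres $(X_n,D_n)$, over points $t_n$ of a complex variety $T$, of a smooth projective family of pairs with a relatively ample class $H$. After passing to a subsequence and replacing $T$ by a subvariety, we may assume that $T$ is irreducible and that each proper closed subset contains $t_n$ for only finitely many $n$.

Let $(X,D)$ be the geometric generic fibre. An object defined on it is called **fixed**. We use two standard facts.

* A fixed object spreads out after a generically finite base change of $T$. It therefore specialises to $X_n$ for large $n$, with the same numerical invariants and constructible properties.
* Objects on the $X_n$ that are parametrised by a scheme of finite type over $T$ become fixed after passing to a subsequence. One replaces $T$ by a suitable subvariety of that scheme.

**Definition 2.3.** A sequence of irreducible curves $\mathcal C_n\subset X_n\setminus D_n$, of $H$-degrees $d_n$, is **thin** if $d_n\to\infty$ and $\limsup\mathcal C_n^2/d_n^2\le0$.

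We drop the index $n$, and write $a\le o(d)$ for $\limsup a/d\le0$. In proving such an estimate by contradiction, we may freely pass to subsequences.

The curves of a thin sequence eventually lie in no given fixed divisor, and their intersection with it is $O(d)$. Passing to a fixed model and changing $H$ alters $d$ by a bounded factor. By (1),
$$\mathcal C^2\ge-O(d),\qquad \sum_x m_x^2=o(d^2). \tag{2}$$
In particular, the multiplicity of $\mathcal C_X$ at any point that is not a corner is $o(d)$.

## 3. Restricting Higgs bundles to thin curves

A **Higgs bundle** on $(X,D)$ is a vector bundle $G$ with a map $\theta:G\to G\otimes\Omega^1_X(\log D)$ such that the operators $\theta(v)$ commute. A **Higgs subsheaf** is a saturated $\theta$-invariant subsheaf. For a torsion-free sheaf $Q$, put $\mu(Q)=c_1(Q)/\operatorname{rk}Q$.

We need the following special case of Mochizuki's Bogomolov–Gieseker inequality. Let $G$ be a Higgs bundle of rank $r$ on a pair $(Z,D_Z+\Gamma)$, with $\Gamma$ irreducible. Let $P\subset G|_\Gamma$ be a line subbundle such that $\theta$ preserves the kernel of $G\to G|_\Gamma/P$. Give $P$ the parabolic weight $\alpha\in(0,1)$, with all other weights zero. The parabolic classes $c_1$ and $\operatorname{ch}_2$ are then
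$$c_1(G)+\alpha\Gamma,\qquad \operatorname{ch}_2(G)+\alpha\deg P+\tfrac12\alpha^2\Gamma^2 .$$

**Theorem 3.1** ([Moc, Theorem 6.5]). *If this parabolic Higgs bundle is slope stable for some ample class, then*
$$2r\alpha\big(\deg P-\mu(G)\cdot\Gamma\big)+(r-1)\alpha^2\Gamma^2\le2rc_2(G)-(r-1)c_1(G)^2 .$$

Call an invertible subsheaf $P\subset f^*G$ **horizontal** if $\theta(v)P=0$ for vectors $v$ tangent to $\mathcal C$.

**Proposition 3.2.** *Consider a thin sequence, a fixed Higgs bundle $G$, and horizontal subsheaves $P\subset f^*G$ with*
$$\deg P\ge\mu(G)\cdot\mathcal C_X+\varepsilon d$$
*for some $\varepsilon>0$. After passing to a subsequence, there is a fixed Higgs subsheaf of smaller rank that contains $P$ at the generic point of $\mathcal C$.*

*Proof.* We argue by induction on the rank $r$. For $r=1$ the hypothesis cannot hold. We may assume that $P$ is saturated.

*Step 1: a parabolic bundle that is not stable.* For each $n$, choose a compatible model $X'$. Resolve the singularities of $\mathcal C_{X'}$, and then blow up until the curve and the preimage $D_Z$ of the boundary have normal crossings. Call the resulting surface $Z$, and the strict transform $\Gamma$.

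The first operation lowers the self-intersection by $o(d^2)$, by (2). The second uses at most $D\cdot\mathcal C_X=O(d)$ blow-ups at smooth points of the curve. Hence $\Gamma^2\ge-o(d^2)$.

Fix a rational $c>0$ with $2r\varepsilon c>2rc_2(G)-(r-1)c_1(G)^2$, and put $\alpha=c/d$. Logarithmic vector fields on $(Z,D_Z+\Gamma)$ are tangent to $\Gamma$, so the horizontal subbundle $P$ defines a parabolic Higgs bundle as above. The left side of the inequality in Theorem 3.1 is at least $2r\varepsilon c-o(1)$. Thus for large $n$ this bundle is stable for no ample class.

*Step 2: a bounded quotient.* Let $\Theta$ be the pullback to $Z$ of $\mathcal C_{X'}/d$. Then $\Theta\cdot H=1$ and $\Theta\cdot\Gamma=\mathcal C^2/d$. Choose an integer $a$ such that $G(aH)$ is globally generated, and a rational $\delta>0$ such that
$$\delta\big(\mu(G)\cdot H+aH^2+c+2\big)\le\varepsilon/2 .$$
By (2), the class $\Theta+\delta H$ is nef for large $n$. Put $A=\Theta+\delta H+A'$, where $A'$ is an ample rational class on $Z$ so small that $(\mu(G)+aH+\alpha\Gamma)\cdot A'\le\delta$.

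By Step 1, there is a torsion-free Higgs quotient $Q_Z$ of $G$, of rank strictly between $0$ and $r$, with
$$\mu(Q_Z)\cdot A\le(\mu(G)+\alpha\Gamma)\cdot A .$$
The class $\Lambda=\mu(Q_Z)+aH$ is nef, since a multiple of it is generated by sections outside a finite set. Also $\alpha\Gamma\cdot(\Theta+\delta H)\le(c+1)\delta$ for large $n$, by thinness. Therefore
$$\Lambda\cdot\Theta+\delta\,\Lambda\cdot H\le\Lambda\cdot A\le\mu(G)\cdot\Theta+a+\varepsilon/2 .$$
Both terms on the left are non-negative. Consequently $\mu(Q_Z)\cdot H$ is bounded, and
$$\mu(Q_Z)\cdot\Theta\le\mu(G)\cdot\Theta+\varepsilon/2. \tag{3}$$

Let $Q$ be the torsion-free quotient of $G$ on $X_n$ that agrees generically with $Q_Z$. Its degree is bounded. By Grothendieck's lemma, torsion-free quotients of bounded degree form a bounded family [HL, Lemma 1.7.9]. So we may assume that $Q$ is fixed.

*Step 3: induction.* By Lemma 2.2, there is a fixed model $X_1$ on which $Q_{X_1}$ is locally free near the corners. Its double dual $G_1$ is a fixed Higgs bundle of rank less than $r$. On a model $X''$ dominating both $X'$ and $X_1$, the projection formula gives
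$$d\,\mu(Q_Z)\cdot\Theta=\mu(Q_{X'})\cdot\mathcal C_{X'}=\mu(Q_{X''})\cdot\mathcal C_{X''}=\mu(G_1)\cdot\mathcal C_{X_1}.$$

If $P\to f^*G_1$ vanishes for infinitely many $n$, the kernel of $G\to Q$ is the required subsheaf. Otherwise the image of $P$ is horizontal, and by (3) its degree is at least $\mu(G_1)\cdot\mathcal C_{X_1}+\varepsilon d/2$. Apply the induction hypothesis to $G_1$, and take the preimage in $G$ of the resulting subsheaf. ∎

## 4. Obstructions coming from webs and rulings

In the two situations of this section we obtain the stronger estimate $\kappa\le2g+k+o(d)$.

### 4.1. Curves tangent to a web

A **web** on $X$ is an irreducible surface $W$ in the bundle of cotangent directions of $X$ that dominates $X$. A curve is **tangent** to $W$ if its conormal directions lie in $W$.

**Proposition 4.1.** *A thin sequence tangent to a fixed web satisfies $\kappa\le2g+k+o(d)$.*

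*Proof.* We first reduce to a foliation. Choose a fixed resolution $Z$ of $W$, with projection $\pi:Z\to X$, such that $D_Z=\pi^{-1}(D)$ has simple normal crossings. For large $n$, the curve $\mathcal C$ lifts birationally to a curve $\mathcal C'$ invariant under the tautological foliation of $Z$. The lift has the same $g$ and $k$, and comparable degree. The divisor $K_Z+D_Z-\pi^*(K_X+D)$ is fixed and effective, so $\kappa(\mathcal C)\le\kappa(\mathcal C')$.

Let $X'$ be compatible with $\mathcal C$. Ideals of corners pull back to monomial ideals. Hence some model $Z'$ compatible with $\mathcal C'$ admits a morphism $\pi':Z'\to X'$. Then
$$\mathcal C'^2\le\pi'^*\mathcal C_{X'}\cdot\mathcal C'_{Z'}=\mathcal C^2,$$
so the lifted sequence is thin.

We may therefore assume that the curves are invariant under a fixed foliation on $X$. Its saturated conormal sheaf $L$ fits into
$$0\to L\to\Omega^1_X(\log D)\to M\otimes I\to0,$$
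where $L$ and $M$ are line bundles and $I$ is an ideal of finite colength. By Lemma 2.2 we may assume that $I$ is trivial at the corners.

Give $G=L\oplus\mathcal O$ the Higgs field $\theta(v)(\ell,h)=(0,\ell(v))$. The subsheaf $f^*L$ is horizontal, and the only Higgs subsheaf of rank one is $\mathcal O$. Proposition 3.2 gives $L\cdot\mathcal C_X\le\frac12L\cdot\mathcal C_X+o(d)$, that is, $L\cdot\mathcal C_X\le o(d)$.

The nonzero map $f^*\Omega^1_X(\log D)\to K_{\hat{\mathcal C}}(S)$ kills $f^*L$. Hence
$$M\cdot\mathcal C_X\le2g-2+k+\operatorname{length}\big(\mathcal O_{\hat{\mathcal C}}/I\mathcal O_{\hat{\mathcal C}}\big).$$
The ideal $I$ contains a fixed power of the ideal of finitely many points, none of which is a corner. The last term is therefore $o(d)$, by (2). Since $\kappa=(L+M)\cdot\mathcal C_X$, the result follows. ∎

### 4.2. Curves close to a ruling

**Theorem 4.2** (Yamanoi [Yam, Theorem 2]). *For $q\ge3$ and $\varepsilon>0$ there is a constant $c(q,\varepsilon)$ with the following property. Let $\pi:Y\to B$ be a finite map of compact Riemann surfaces. Let $a_1,\dots,a_q$ be distinct rational functions on $B$, and let $y$ be a rational function on $Y$ different from every $a_i\circ\pi$. Then*
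$$(q-2-\varepsilon)\deg y\le\sum_i\#\{y=a_i\circ\pi\}+2g(Y)+c(q,\varepsilon)\deg\pi\,\big(\max_i\deg a_i+g(B)+1\big).$$

We also use the Miyaoka–Mori theorem [Kol, II.5.8]. Let $A$ be a nef class on a smooth projective surface, and let $\Gamma$ be an irreducible curve with $K\cdot\Gamma<0$. Then every point of $\Gamma$ lies on a rational curve $F$ with $A\cdot F\le4(A\cdot\Gamma)/(-K\cdot\Gamma)$.

**Proposition 4.3.** *Consider a thin sequence. Suppose that there is $\gamma>0$ such that, for every $s$, we have $K_{X^{(s)}}\cdot\mathcal C_{X^{(s)}}\le-\gamma d$ for all large $n$. Then $\kappa\le2g+k+o(d)$.*

*Proof. Step 1: finding a ruling.* By Lemma 2.1 there are positive numbers $\tau_s$, decreasing to $0$, such that $(\mathcal C_{X^{(s)}})^2\le\tau_sd^2$ for large $n$. Put
$$A_s=\mathcal C_{X^{(s)}}/d+\tau_sH .$$
Fix a sufficiently large $s_0$. For each $s\ge s_0$ and all large $n$, the class $A_s$ is nef, $A_s^2<4\tau_s$, and $-K_{X^{(s)}}\cdot A_s>\gamma/2$.

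Apply the Miyaoka–Mori theorem to a very ample curve whose class is close to the ray of $A_s$. We obtain a rational curve $F_s$ through a very general point with $A_s\cdot F_s\le32\tau_s/\gamma$. This curve is free, so it is nef and $K_{X^{(s)}}\cdot F_s\le-2$. It satisfies
$$H\cdot F_s\le32/\gamma,\qquad \mathcal C_{X^{(s)}}\cdot F_s\le32\tau_sd/\gamma. \tag{4}$$

Put $R=F_{s_0}+F_s$ on $X^{(s)}$. Since $A_s\cdot H\ge1$, the Hodge index theorem gives
$$R^2\le2(A_s\cdot R)(H\cdot R)\le2^{13}\tau_{s_0}/\gamma^2<1,$$
by the choice of $s_0$. Thus $F_{s_0}^2=F_{s_0}\cdot F_s=F_s^2=0$. By adjunction both curves are smooth and rational, and they are fibres of the same ruling. As $s$ is arbitrary, (4) shows that the fibres of this ruling meet the curve in $o(d)$ points.

The fibres have bounded degree, so we may assume that the ruling is fixed. Replacing $X$ by $X^{(s_0)}$, we obtain a fixed ruling $p:X\to B_0$ whose fibre $F$ satisfies $F\cdot\mathcal C_X=o(d)$.

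*Step 2: applying Theorem 4.2.* Put $q=D\cdot F$. Choose a fixed rational function $y$ of degree one on the generic fibre, with no horizontal component of $D$ among its poles.

On a fixed blow-up where $y$ is a morphism, $K_X+D-(q-2)y^*\mathcal O(1)$ is linearly equivalent to a vertical divisor. Every vertical prime divisor meets the curve at most $F\cdot\mathcal C_X$ times. Hence
$$\kappa=(q-2)\deg(y\circ f)+o(d).$$
This finishes the proof if $q\le2$.

Suppose that $q\ge3$. Over a fixed finite cover $B\to B_0$, the horizontal part of $D$ splits into graphs $y=a_i$, for $1\le i\le q$. Let $Y$ be a component of the normalisation of $\hat{\mathcal C}\times_{B_0}B$, and let $e$ be its degree over $\hat{\mathcal C}$. Then $e$ is bounded and $\deg(Y\to B)=o(d)$.

Outside a fixed finite subset of $B_0$, the map $(p,y)$ is an isomorphism onto the product, the cover $B\to B_0$ is étale, and the $a_i$ take distinct finite values. Only $o(d)$ points of $Y$ lie over that subset. Therefore
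$$2g(Y)\le2eg+o(d),\qquad \sum_i\#\{y=a_i\}\le ek+o(d).$$
Theorem 4.2 gives $(q-2-\varepsilon)\deg(y\circ f)\le2g+k+o(d)$ for every $\varepsilon>0$. Since $\deg(y\circ f)=O(d)$, the proposition follows. ∎

## 5. Obstructions coming from symmetric powers

For $k\ge0$, define
$$\Phi(\kappa,k)=\max_{0\le x\le1}\Big(x(\kappa-k)-\frac{x^3}{3}\kappa\Big)=\begin{cases}\dfrac23\,\kappa\Big(1-\dfrac k\kappa\Big)^{3/2}&\text{if }k<\kappa,\\[2mm]0&\text{otherwise.}\end{cases}$$
This function is continuous, homogeneous of degree one, and non-increasing in $k$.

**Theorem 5.1.** *Every thin sequence in a bounded sequence of pairs satisfies*
$$2g\ge\Phi(\kappa,k)-o(d).$$

The proof uses the following construction. Give $E=\Omega^1_X(\log D)\oplus\mathcal O$ the Higgs field $\theta(v)(\omega,h)=(0,\omega(v))$. The subsheaf $E_0=\Omega^1_X\oplus\mathcal O$ is invariant. The Leibniz rule extends $\theta$ to symmetric powers. For integers $0\le j\le m$ with $m\geq1$, set
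$$G_{m,j}=\big(\operatorname{Sym}^mE+(\operatorname{Sym}^mE_0)(jD)\big)^{**},$$
where the sum is taken inside the sheaf of rational sections. This is a Higgs bundle on $(X,D)$.

**Lemma 5.2.** *We have $\mu(G_{m,j})=\frac m3(K_X+D)+\varphi_{m,j}D$, where*
$$\varphi_{m,j}=\binom{m+2}{2}^{-1}\sum_{i=0}^{j}(m-i+1)(j-i).$$
*Suppose that $k^\circ$ points of $S$ map to smooth points of $D$. Then the $m$-th power of the conormal direction of $\mathcal C$ generically spans a horizontal subsheaf $P\subset f^*G_{m,j}$ with*
$$\deg P\ge m(\kappa-2g-k)+jk^\circ .$$

*Proof.* Near a smooth point of $D$, choose coordinates $(z,w)$ with $D=\{w=0\}$. The bundle $E$ has the basis $dz,\ dw/w,\ \mathbf 1$. The bundle $G_{m,j}$ has the basis
$$w^{-\max(j-i,0)}\,(dw/w)^i\,dz^l\,\mathbf 1^{m-i-l},\qquad i,l\ge0,\quad i+l\le m. \tag{5}$$
This gives the formula for $\mu$.

Let $N^*$ be the kernel of $f^*\Omega^1_X(\log D)\to K_{\hat{\mathcal C}}(S)$. It is horizontal in $f^*E$, and its degree is at least $\kappa-2g-k$. Let $S^\circ\subset S$ consist of the $k^\circ$ points in the statement. It suffices to show that $P=(N^*)^{\otimes m}(jS^\circ)$ lies in $f^*G_{m,j}$.

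Let $t$ be a local parameter at a point of $S^\circ$. The form $dw/w$ maps to a unit times $dt/t$, while $dz$ maps to a multiple of $t\cdot dt/t$. Hence $N^*$ is generated by $\nu=dz+th\,dw/w$, for some regular function $h$. Now
$$t^{-j}\nu^m=\sum_i\binom mi h^i\,t^{i-j}\,(dw/w)^i\,dz^{m-i}.$$
Since $t$ divides $w\circ f$, this section has regular coefficients in the basis (5). ∎

*Proof of Theorem 5.1.* Suppose that $2g\le\Phi(\kappa,k)-\varepsilon d$ along a subsequence, for some $\varepsilon>0$. Then $k<\kappa$ and $\Phi(\kappa,k)\le\kappa-k$, so
$$\kappa\ge2g+k+\varepsilon d. \tag{6}$$
By diagonal extraction, we may assume that $\kappa/d$, $k/d$ and $g/d$ have limits $\bar\kappa$, $\bar k$ and $\bar g$, and that $K_{X^{(s)}}\cdot\mathcal C_{X^{(s)}}/d$ has a limit $\lambda_s$ for each $s$. The sequence $(\lambda_s)$ is non-decreasing.

By (6) and Proposition 4.1, no subsequence is tangent to a fixed web. By (6) and Proposition 4.3, we have $\sup_s\lambda_s\ge0$.

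Fix $\gamma>0$. Using Lemma 2.1, replace $X$ by $X^{(s)}$ with $s$ so large that, for large $n$,
$$k^\circ\ge k-\gamma d,\qquad D\cdot\mathcal C_X=\kappa-K_X\cdot\mathcal C_X\le\kappa+\gamma d. \tag{7}$$
Here $d$ still denotes the original degree.

Let $P$ be the subsheaf of Lemma 5.2. We claim that no fixed Higgs subsheaf $G'\subset G_{m,j}$ of smaller rank contains $P$ along a subsequence.

Indeed, at the generic point of $X$ we have $G_{m,j}=\bigoplus_{i\le m}\operatorname{Sym}^i\Omega^1_X$, and $\theta$ acts by contraction. The summand $\operatorname{Sym}^m\Omega^1_X$ generates the whole space under $\theta$, so it is not contained in $G'$. Choose a fixed rational linear form $\ell$ that kills $G'$ but not this summand. If $G'$ contained $P$, the conormal directions of $\mathcal C$ would satisfy the nontrivial equation $\ell(\nu^m)=0$. A subsequence would then be tangent to a fixed web, which is excluded. This proves the claim.

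Proposition 3.2, Lemma 5.2 and (7) now give
$$m(\bar\kappa-2\bar g-\bar k)+j(\bar k-\gamma)\le\frac m3\bar\kappa+\varphi_{m,j}(\bar\kappa+\gamma).$$
Let $\gamma\to0$. Then fix $x\in[0,1]$ and let $m\to\infty$ with $j/m\to1-x$. We have
$$\frac{\varphi_{m,j}}m\ \longrightarrow\ \int_0^{1-x}2(1-u)(1-x-u)\,du=\frac23-x+\frac{x^3}3 .$$
The inequality becomes
$$2\bar g\ge x(\bar\kappa-\bar k)-\frac{x^3}3\bar\kappa .$$
Maximising over $x$ gives $2\bar g\ge\Phi(\bar\kappa,\bar k)$, a contradiction. ∎

## 6. Application to fan tropical curves in planes

### 6.1. The obstruction

Let $\mathcal P\subset(\mathbb C^*)^N$ be a non-degenerate plane, and choose a degree one compactification $\overline{\mathcal P}=\mathbb CP^2$. For a fan tropical curve $C\subset\operatorname{Trop}(\mathcal P)$ of degree $d$, put
$$\kappa(C)=(N-2)d-\sum_I(|I|-2)\,m_I(C).$$
The sum runs over the points $\mathbf p_I$ of the arrangement. Here $|I|$ is the number of lines through $\mathbf p_I$, and $m_I(C)$ is the tropical multiplicity defined in [BS, Section 5]. For a uniform plane, $\kappa(C)=(N-2)d$.

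**Theorem 6.1.** *For every $N\ge3$ and $\varepsilon>0$ there are $\eta>0$ and $d_0$ with the following property. Let $\mathcal P\subset(\mathbb C^*)^N$ be any non-degenerate plane. Let $C$ be a fan tropical curve of degree $d\ge d_0$, finely approximated by a curve of genus $g$ with $k$ punctures.*

1. *If $C^2\le\eta d^2$, then*
$$C^2+\kappa(C)-\sum_ew_e+2\ \ge\ 2g\ \ge\ \Phi(\kappa(C),k)-\varepsilon d .$$
2. *With no assumption on $C^2$,*
$$C^2+\kappa(C)-\sum_ew_e+2\ \ge\ \Phi\Big(\kappa(C),\sum_ew_e\Big)-\varepsilon d .$$

*Proof.* Let $X$ be the blow-up of $\overline{\mathcal P}$ at the points $\mathbf p_I$ with $|I|\ge3$, and put $D=X\setminus\mathcal P$. Write $L$ for the class of a line and $E_I$ for the exceptional curves. Then
$$K_X+D=(N-2)L-\sum(|I|-2)E_I .$$
So an approximation $\mathcal C$ has $\kappa=\kappa(C)$. By [BS, Theorem 3.8] it has $\mathcal C^2=C^2$, and on a compatible model $D'\cdot\mathcal C_{X'}=\sum w_e$. The upper bound on $2g$ follows from (1).

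The arrangements with a given intersection lattice form a bounded family, and there are finitely many lattices for each $N$. If $a$ points were blown up, then $H=(a+1)L-\sum E_I$ is ample, and $d\le H\cdot\mathcal C_X\le(a+1)d$.

If no pair $(\eta,d_0)$ worked in part 1, we could choose counterexamples with $d\ge n$ and $C^2\le d^2/n$. A subsequence of them would be a thin sequence contradicting Theorem 5.1.

When $C^2\le\eta d^2$, part 2 follows from part 1, because $k\le\sum w_e$. Otherwise, enlarging $d_0$ ensures that $C^2\ge(N+1)d$. This suffices, since $\kappa-\sum w_e=K_{X'}\cdot\mathcal C_{X'}\ge-3d$ and $\Phi(\kappa,\sum w_e)\le(N-2)d$. ∎

*Proof of Theorem 1.3.* Apply Theorem 6.1 with $\kappa(C)=(N-2)d$. ∎

### 6.2. Examples

**Example 6.2.** Let $u_0,\dots,u_3$ be the rays of the standard tropical plane in $\mathbb R^3$. For $l\ge1$ put $d=81l$, $a=67l+1$ and $w=45l$. Let $C$ have the four weighted directions
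$$du_1+au_2,\qquad (d-a)u_2+(d-1)u_3,\qquad u_3+(d-w)u_0,\qquad wu_0 .$$
Then $C^2=w-a=-22l-1>-d/3$. The first three edges have bounded weights, so $\sum w_e=45l+O(1)$.

The left side of Theorem 1.1 is $14l+O(1)$. If the last edge is split into edges of weight one, the Hessian expression of [BS, Theorem 5.3] equals $3C^2+2d-2w=6l-3$. Both are positive for large $l$.

However, $\sigma\to4/9$, so Theorem 1.3 requires the first quantity to be at least $16l-o(l)$. Hence $C$ is not finely approximable for large $l$.

**Example 6.3.** By [BS, Theorem 6.1], the complement of four general lines contains rational curves of every degree $d$ with $d+1$ punctures and $C^2=-1$. Removing further lines gives, in every uniform plane, rational curves of large degree with $C^2\le-1$ and $k\le(N-2)d+1$. So the bound $k\ge(N-2-o(1))d$ in genus zero is sharp in every uniform plane.

**Example 6.4.** The constant $\frac23$ in $\Phi$ cannot be increased. Let $\mathcal P\subset(\mathbb C^*)^{11}$ be the complement of the four triangles in the Hesse pencil. Then $X$ is the elliptic modular surface of level $3$, and $D$ consists of four fibres of type $I_3$ and the nine $3$-torsion sections.

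For a prime $p\ge5$, let $\mathcal C\subset\mathcal P$ be the locus of points of order $p$ in the smooth fibres. It is an étale cover of degree $p^2-1$ of a sphere with four punctures. It is irreducible, because $\Gamma(3)$ surjects onto $SL_2(\mathbb F_p)$.

Near a singular fibre, use the Tate uniformisation $\mathbb C^*/t^{3\mathbb Z}$, with coordinate $y$ on $\mathbb C^*$. The branches of $\mathcal C$ are
$$y=\zeta\quad(\zeta^p=1,\ \zeta\ne1),\qquad (t,y)=(s^p,s^{3a})\quad(0<a<p).$$
They miss the nine sections. On a compatible model they are smooth, disjoint, and transverse to the boundary. Since $-K_X$ is the class of a fibre, we obtain
$$\kappa=3(p^2-1)=9d,\qquad k=\sum w_e=8(p-1),\qquad 2g-2+k=2(p^2-1).$$
By (1), $C^2=-(p^2-1)$, so the sequence is thin. Finally, $2g/\Phi(\kappa,k)\to1$.

### 6.3. The exponent

Examples 6.3 and 6.4 show that Theorem 5.1 is sharp when $k/\kappa$ tends to $1$ or to $0$. We have not determined the best bound between these two values.

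**Question 6.5.** Does every thin sequence satisfy $2g\ge\frac23(\kappa-k)-o(d)$?

For uniform planes, a positive answer would give the obstruction
$$3C^2+(N-2)d-\sum_ew_e\ge-o(d).$$
This inequality does hold when the directions of the edges range over a finite set: apply Theorem 5.1 to a fixed compatible model, with empty boundary. In general, the loss in our proof comes from branches that are tangent to the boundary. Such a branch contributes its full contact order to the term $\varphi_{m,j}\,D\cdot\mathcal C_X$, but counts only once in $k^\circ$.
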